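\documentclass[12pt]{article}
\usepackage{amssymb,latexsym}

\title{\bf Disjoint ridges and the connectivity of\\
flag simplicial pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\gG}{{\mathcal G}}
\newcommand{\sm}{{\smallsetminus}}
\newcommand{\qed}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis proved that flag simplicial pseudomanifolds of dimension
$d-1$ have $(2d-2)$-connected graphs. We give a short proof which uses
only the definitions. It shows more: a set of vertices whose removal
disconnects the graph must contain two disjoint faces with $d-1$
elements each.
\end{abstract}

\section{Introduction}
\label{intro}

A finite simplicial complex $\Delta$ is \emph{flag} if its faces are
exactly the cliques of its graph $\gG(\Delta)$. Balinski \cite{Bal}
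showed that $d$-dimensional convex polytopes have $d$-connected graphs,
and Barnette \cite{Bar} extended this to pseudomanifolds of dimension
$d-1$. For flag complexes the bound almost doubles.

\begin{theorem} {\rm (Athanasiadis \cite[Theorem 1.1]{Ath})}
If $\Delta$ is a $(d-1)$-dimensional flag simplicial pseudomanifold,
then $\gG(\Delta)$ is $(2d-2)$-connected.
\label{thm1}
\end{theorem}

Several proofs are known. The original one is an induction on $d$ through
vertex links. It relies on a lemma of Barnette, on a lower bound for the
number of vertices and, since links in a pseudomanifold need not be
pseudomanifolds, on a special class of walks. Bj\"orner and Vorwerk
\cite{BV} gave another induction, based on Menger's theorem, which applies
to normal pseudomanifolds. Adiprasito, Goodarzi and Varbaro \cite{AGV} and
Balletti \cite{Ba} obtained the full theorem, and extensions to more
general cycles, by showing that a separating set of vertices supports
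nonzero homology in dimension $d-2$. The shortest of these proofs,
Balletti's, combines the Mayer--Vietoris sequence, Hochster's formula and
the Taylor resolution. The last two can be traded for the lower bound on
the number of vertices of a flag complex with nonzero homology
(see \cite{Me}), which takes a further homological argument.

The proof given here needs no homology, no commutative algebra and no
induction on the dimension, and it quotes no earlier result. Call a face
with $d-1$ elements a \emph{ridge}. The number $2d-2$ arises as the size
of two disjoint ridges.

\begin{theorem}
Let $\Delta$ be a flag simplicial pseudomanifold of dimension
$d-1 \ge 1$ and let $S$ be a set of vertices such that $\gG(\Delta) \sm S$
is disconnected. For every face $\sigma$ of $\Delta$, the set $S$ contains
a ridge disjoint from $\sigma$. In particular, $S$ contains two disjoint
ridges.
\label{thm2}
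\end{theorem}

The idea is as follows. A chain of adjacent facets leading from one side of
$S$ to another has to cross a ridge inside $S$. Flagness lets us push the
chain off all vertices of that ridge, and the new chain has to cross
a second ridge inside $S$.

The starting point is Barnette's argument, as presented in
\cite[Section 2]{Ath}. There a chain of facets is chosen to avoid one
vertex \cite[Lemma 2]{Bar} and is then turned into a walk by picking a
vertex from each ridge it crosses. Bj\"orner and Vorwerk
\cite[Section 4]{BV} used the same method to connect the nonneighbors of a
vertex. Going around a face of codimension two is also a standard device;
it is combined with flagness in the proof of \cite[Theorem 1.2]{Ath}. What
we add is that in a flag pseudomanifold a chain can avoid a whole face
(Lemma \ref{lem:avoid}), and that Theorem \ref{thm1} follows from this at
once.

Section \ref{sec:pre} fixes terminology. Both theorems are proved in
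Section \ref{sec:proof}, and Section \ref{sec:face} records a further
consequence.

\section{Preliminaries}
\label{sec:pre}

We abbreviate $\tau \cup \{x\}$ to $\tau + x$ and $\tau \sm \{x\}$ to
$\tau - x$.

\medskip
\textbf{Simplicial complexes}. Let $\Delta$ be a finite simplicial complex
all of whose \emph{facets} (maximal faces) have $d$ elements. A
\emph{strong chain} is a sequence $(F_0, F_1,\dots,F_n)$ of facets, with
$n \ge 0$, such that $F_{i-1} \cap F_i$ is a ridge for $1 \le i \le n$. It
goes \emph{from the vertex $a$ to the vertex $b$} if $a \in F_0$ and
$b \in F_n$. A face \emph{avoids} a set $\sigma$ if it is disjoint from
$\sigma$, and a chain avoids $\sigma$ if all its facets do.

The complex $\Delta$ is a \emph{pseudomanifold} of dimension $d-1$ if
every ridge lies in exactly two facets and any two facets are joined by a
strong chain. Theorem \ref{thm1} has no content for $d=1$, so we assume
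throughout that $d \ge 2$.

\medskip
\textbf{Graphs}. The graph $\gG(\Delta)$ consists of the vertices and edges
of $\Delta$. Two vertices are \emph{adjacent} if they form an edge. We write
$\gG \sm S$ for the graph left when the vertices in $S$ are deleted from a
graph $\gG$. We call $\gG$ \emph{$m$-connected} if it has more than $m$
vertices and $\gG \sm S$ is connected whenever $|S| < m$.

\medskip
\textbf{Two observations}. Let $\Delta$ be a flag pseudomanifold of
dimension $d-1$.

\begin{itemize}
\item[(A)] If $\rho + u$ and $\rho + v$ are the two facets containing a
ridge $\rho$, then $u$ and $v$ are not adjacent. Otherwise $\rho + u + v$
would be a clique, hence a face, with $d+1$ elements.

\item[(B)] The \emph{link} of a face $\tau$ with $d-2$ elements is the
graph formed by the pairs $\{x,y\}$ for which $\tau + x + y$ is a facet. It
is a disjoint union of cycles, because for each of its vertices $x$ the
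ridge $\tau + x$ lies in exactly two facets.
\end{itemize}

\section{Connectivity of $\gG(\Delta)$}
\label{sec:proof}

Throughout this section, $\Delta$ is a flag pseudomanifold of dimension
$d-1$.

\begin{lemma}
If $\sigma$ is a face of $\Delta$ and $a, b$ are vertices not in $\sigma$,
then some strong chain from $a$ to $b$ avoids $\sigma$.
\label{lem:avoid}
\end{lemma}
\emph{Proof.} For $\sigma = \varnothing$ this holds by the definition of a
pseudomanifold. Otherwise pick $v \in \sigma$ and, by induction on
$|\sigma|$, a strong chain from $a$ to $b$ avoiding $\sigma - v$. For each
facet $F$ of this chain, let $F^* = F$ if $v \notin F$, and let $F^*$ be
the other facet containing the ridge $F - v$ if $v \in F$. In the second
case the new vertex is not adjacent to $v$, by (A), so it is not in
$\sigma$. Thus $F^*$ always avoids $\sigma$ and contains $F - v$. It
therefore suffices to join $F^*$ to $H^*$ by a strong chain avoiding
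$\sigma$, whenever $F$ and $H$ are consecutive in the given chain.

If $v \notin F \cap H$, then $F^*$ and $H^*$ both contain the ridge
$F \cap H$, so they are equal or form such a chain. If $v \in F \cap H$,
write $F = \tau + v + x$ and $H = \tau + v + y$, where $|\tau| = d-2$. By
(B), the vertex $v$ lies on a cycle
\[ v, \ \ x = x_0, \ x_1, \ \dots, \ x_m = y, \ \ v \]
in the link of $\tau$. The facets $\tau + x_{j-1} + x_j$, for
$1 \le j \le m$, form a strong chain which starts at $F^*$ and ends at
$H^*$. The set $\tau + x + y = (F \cup H) - v$ is disjoint from $\sigma$.
For $0 < j < m$, the vertex $x_j$ is not adjacent to $v$, since otherwise
the clique $\tau + v + x_j$ would be a third facet containing the ridge
$\tau + v$. So $x_j \notin \sigma$, and this chain avoids $\sigma$.
\qed

\medskip
\noindent \emph{Proof of Theorem \ref{thm2}.} Take vertices $a$ and $b$ in
different components of $\gG(\Delta) \sm S$. By Lemma \ref{lem:avoid},
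some strong chain $(F_0,\dots,F_n)$ from $a$ to $b$ avoids the face
$\sigma \cap S$. If each ridge $F_{i-1} \cap F_i$ had a vertex
$w_i \notin S$, then consecutive terms of $a, w_1,\dots,w_n, b$ would be
equal or adjacent, and $a$ would be connected to $b$ in
$\gG(\Delta) \sm S$. Hence one of these ridges lies in $S$. It avoids
$\sigma \cap S$, and so it avoids $\sigma$.

Taking $\sigma = \varnothing$ gives a ridge $\rho \subseteq S$, and taking
$\sigma = \rho$ gives a second one, disjoint from $\rho$.
\qed

\medskip
\noindent \emph{Proof of Theorem \ref{thm1}.} By Theorem \ref{thm2}, it
takes at least $2(d-1)$ vertices to disconnect $\gG(\Delta)$. By (A), there
are two nonadjacent vertices. Deleting all the others disconnects
$\gG(\Delta)$, so $\Delta$ has at least $2d$ vertices.
\qed

\section{Deleting a face}
\label{sec:face}

Deleting a face from the graph of a pseudomanifold leaves a connected graph
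\cite[Proposition 2.3]{Ath}. In the flag case, Theorem \ref{thm2} gives
considerably more.

\begin{corollary}
If $\sigma$ is a face of a $(d-1)$-dimensional flag simplicial
pseudomanifold $\Delta$, then $\gG(\Delta) \sm \sigma$ is
$(d-1)$-connected.
\label{cor:face}
\end{corollary}
\emph{Proof.} This graph has at least $2d - |\sigma| \ge d$ vertices. If
deleting a further set $T$ disconnects it, then $\sigma \cup T$ contains a
ridge disjoint from $\sigma$, so $|T| \ge d-1$.
\qed

\medskip
When $\sigma$ is a facet, the corollary permits the deletion of $2d-2$
vertices in all, one more than Theorem \ref{thm1} does. Both bounds are
attained by the boundary complex of the $d$-dimensional cross-polytope. Its
graph is regular of degree $2d-2$, and deleting a facet leaves the complete
graph on $d$ vertices.

\end{document}
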